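\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{wigner}{Wigner's theorem}

\newcommand\D{C_1^+(H)}
\newcommand\tr{\operatorname{tr}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}
\title{Isometries of quantum states: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS classification scheme numbers: 81P16, 47B49}

\begin{abstract}
Moln\'ar and Timmermann showed that the bijective isometries of
the space of quantum states, and of the cone of density operators,
are unitary or antiunitary conjugations, both for the Bures metric
and for the trace-norm metric. We give a short proof of all four
statements, valid in every dimension, which quotes only Wigner's
theorem on pure states. Its main step is a formula that recovers a
state from its trace-norm distances to the pure states.
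\end{abstract}
\maketitle

\section{Introduction and Statements of the Results}

The states of a quantum system are described by positive operators
of trace one, and the Bures metric and the trace-norm metric
measure how well two states can be told apart. A symmetry of the
system leaves both distances unchanged. In answer to a question of
Uhlmann on the Bures metric, Moln\'ar and Timmermann \cite{MT}
proved the converse for each of them: a bijection which preserves
the distance comes from a symmetry. The purpose of this note is to
give a simpler proof of their result.

We first fix the notation. Throughout, $H$ is a nonzero complex
Hilbert space of arbitrary dimension, not necessarily separable.
We write $\D$ for the cone of positive trace-class operators on
$H$ (the density operators) and $S(H)$ for the set of its elements
of trace $1$ (the states). For $v\in H$, the operator
$y\mapsto \la y,v\ra v$ is denoted by $v\otimes v$. The pure
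states are the projections $P_x=x\otimes x$ with $\|x\|=1$. For
$A,B\in \D$, the fidelity is
$F(A,B)=\tr (A^{1/2}BA^{1/2})^{1/2}$, and the two metrics are
\[
d_b(A,B)=(\tr A+\tr B-2F(A,B))^{1/2},
\]
\[
d_1(A,B)=\|A-B\|_1=\tr|A-B|.
\]

The result of \cite{MT} consists of the following four statements.
No linearity or affinity is assumed in any of them.

\begin{theorem}\label{T:1}
Every bijective isometry $\phi$ of $(\D,d_b)$ is given by
\begin{equation}\label{E:form}
\phi(A)=UAU^*
\end{equation}
for a fixed unitary or antiunitary operator $U$ on $H$.
\end{theorem}

\begin{theorem}\label{T:2}
Every bijective isometry of $(S(H),d_b)$ is given by
\eqref{E:form} with $U$ unitary or antiunitary.
\end{theorem}

\begin{theorem}\label{T:3}
Every bijective isometry of $(\D,d_1)$ is given by \eqref{E:form}
with $U$ unitary or antiunitary.
\end{theorem}

\begin{theorem}\label{T:4}
Every bijective isometry of $(S(H),d_1)$ is given by
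\eqref{E:form} with $U$ unitary or antiunitary.
\end{theorem}

In \cite{MT}, the first two theorems are deduced from the
description of fidelity preserving maps in \cite{Mol}, which rests
on the operator monotonicity of the square root and on Wigner's
theorem. The last two are harder. There the isometry is shown to
be affine by passing to finite dimensional subspaces, applying
Mankiewicz's extension theorem \cite{Man} and taking limits. Then
the classification of surjective stochastic isometries \cite{Bus},
or of affine automorphisms of $S(H)$, is invoked. On the cone one
also needs the extreme points of the trace-class unit ball and the
trace-norm continuity of the absolute value. Later, Mori
\cite{Mor} extended Theorem~\ref{T:4} to the normal state spaces
of von Neumann algebras by operator algebraic methods. Recently,
Looi \cite{Loo} proved stability versions of Theorems~\ref{T:1}
and~\ref{T:3}, including quantitative forms of the equality
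$\phi(0)=0$. These build on \cite{MT} and on an earlier stability
theorem.

Our proof never has to show that $\phi$ is affine. That part of
the work is replaced by the formula
\[
\la Ax,x\ra=\max_{P\text{ pure}}
\bigl(\la Px,x\ra-\tfrac12 d_1(P,A)\bigr)
\qquad (A\in S(H),\ \|x\|=1),
\]
which follows from the Cauchy--Schwarz inequality and the
intermediate value theorem. We have not seen this formula
elsewhere. On the cone, $\phi(0)=0$ follows for $d_1$ from one
application of the triangle inequality. There is no reduction to
finite dimension and no approximation, and of the results listed
above only Wigner's theorem remains. We use it in the following
form (see \cite{Bar}, or \cite{Geh} for a short elementary proof).

\begin{wigner}
Let $\phi$ be a bijection of the set of pure states on $H$ such
that $\tr \phi(P)\phi(Q)=\tr PQ$ for all pure states $P,Q$. Then
there is a unitary or antiunitary operator $U$ on $H$ with
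$\phi(P)=UPU^*$ for every pure state $P$.
\end{wigner}

Several ideas below are borrowed. The plan of applying Wigner's
theorem and then identifying an operator by testing it against
rank-one operators is that of \cite{Mol}, as is the last step in
the Bures case. Related plans were followed for Schatten
$p$-norms in \cite{Nag, HZ}. The use of orthogonality to detect
the rank, and of the pair $0,4A$ to locate the origin for $d_b$,
come from \cite{MT}. The trace-norm criterion for orthogonality
can be found in \cite{Bus}. We prove all that we need of these.

\section{Proofs}

The first two lemmas serve all four theorems and determine the
isometry on the rank-one operators. After that, two things remain
for each metric: to see that an isometry of the cone fixes $0$,
and to recover an operator from its distances to the rank-one
operators. We start with some standard computations.

\begin{lemma}\label{L:dist}
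Let $\delta$ stand for either $d_b^2$ or $d_1$, and let
$A,B\in \D$.
\begin{itemize}
\item[(i)] We have $\delta(A,B)=\tr A+\tr B$ if and only if
$AB=0$. In particular, $\delta(A,0)=\tr A$.
\item[(ii)] For pure states $P,Q$, the number $\delta(P,Q)$
determines $\tr PQ$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta=d_b^2$. Since $F(A,B)=\|B^{1/2}A^{1/2}\|_1$, the
fidelity vanishes exactly when $A^{1/2}$ and $B^{1/2}$ have
orthogonal ranges. These ranges have the same closures as those of
$A$ and $B$, which gives (i). From $P_xAP_x=\la Ax,x\ra P_x$ we
get
\begin{equation}\label{E:bures}
d_b(P_x,A)^2=1+\tr A-2\la Ax,x\ra^{1/2},
\end{equation}
and (ii) follows because $\la Qx,x\ra=\tr P_xQ$.

Let $\delta=d_1$. If $AB=0$, then $(A-B)^2=(A+B)^2$, so
$|A-B|=A+B$. For the converse, let $E$ be the spectral projection
of $A-B$ belonging to $(0,\infty)$. Then $|A-B|=(A-B)(2E-I)$, and
hence
\[
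\tr A+\tr B-d_1(A,B)=2\tr A(I-E)+2\tr BE.
\]
The traces on the right are the squared Hilbert--Schmidt norms of
$A^{1/2}(I-E)$ and $B^{1/2}E$. If the left side is zero, we thus
have $A=AE$ and $EB=0$, so $AB=0$. Finally, $P-Q$ has trace zero
and rank at most two, so its nonzero eigenvalues, if any, form a
pair $\pm\lambda$. Here $2\lambda^2=\tr(P-Q)^2=2-2\tr PQ$, and
therefore $d_1(P,Q)=2(1-\tr PQ)^{1/2}$.
\end{proof}

Conjugation by a unitary or antiunitary operator respects
differences, products, positive square roots and the traces of
positive operators. It is therefore an isometry for both metrics.
The next lemma uses such a conjugation to normalize $\phi$.

\begin{lemma}\label{L:rank}
Let $\phi$ be a bijective isometry of $S(H)$, or a bijective
isometry of $\D$ with $\phi(0)=0$, for either metric. Then there
is a unitary or antiunitary operator $U$ such that the isometry
$\psi(A)=U^*\phi(A)U$ preserves the trace and fixes every rank-one
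operator in its domain.
\end{lemma}

\begin{proof}
The map $\phi$ preserves the trace: on $S(H)$ this is trivial, and
on $\D$ it follows from $\tr A=\delta(A,0)$. Hence $\phi$ maps
$S(H)$ onto itself and, by Lemma~\ref{L:dist}(i), we have $AB=0$
if and only if $\phi(A)\phi(B)=0$. So the sets
\[
A^\perp=\{C\in S(H): AC=0\}
\]
satisfy $\phi(A^\perp)=\phi(A)^\perp$. As $A^\perp$ consists of
the states with range in $\ker A$, among them $P_x$ for each unit
vector $x\in\ker A$, we have $A^\perp\subseteq B^\perp$ if and
only if $\ker A\subseteq \ker B$. Consequently,
\begin{equation}\label{E:ker}
\ker A\subseteq \ker B \Longleftrightarrow
\ker\phi(A)\subseteq \ker\phi(B).
\end{equation}

A state $A$ is pure if and only if no other state vanishes on
$\ker A$. Indeed, a positive operator vanishing on $\ker P_x$ is a
multiple of $P_x$. On the other hand, if $A$ is not pure and $x$
is a unit eigenvector for a nonzero eigenvalue of $A$, then $P_x$
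is another state vanishing on $\ker A$.

It now follows from \eqref{E:ker} that $\phi$ restricts to a
bijection of the pure states. By Lemma~\ref{L:dist}(ii) and
Wigner's theorem, there is a unitary or antiunitary $U$ with
$\phi(P)=UPU^*$ for all pure states $P$. In the case of $\D$, let
$t>0$. By \eqref{E:ker}, $\phi(tP)$ vanishes on $\ker\phi(P)$, so
it is a multiple of $\phi(P)$. Its trace is $t$, and thus
$\phi(tP)=U(tP)U^*$.
\end{proof}

This is all that is needed for the Bures metric.

\begin{proof}[Proof of Theorems~\ref{T:1} and~\ref{T:2}]
In the case of $\D$ we first check that $A=\phi(0)$ is zero.
Choose $X,Y$ with $\phi(X)=0$ and $\phi(Y)=4A$. Then
$\tr X=d_b(0,A)^2=\tr A$ and $\tr Y=d_b(4A,A)^2=\tr A$, so
\[
4\tr A=d_b(0,4A)^2=d_b(X,Y)^2\leq \tr X+\tr Y=2\tr A.
\]
Hence $\phi(0)=0$.

In both cases we can now take $\psi$ from Lemma~\ref{L:rank}. For
every $B$ in its domain and every unit vector $x$ we have
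$d_b(P_x,\psi(B))=d_b(P_x,B)$ and $\tr\psi(B)=\tr B$. By
\eqref{E:bures} this gives $\la\psi(B)x,x\ra=\la Bx,x\ra$. Thus
$\psi$ is the identity, which is \eqref{E:form}.
\end{proof}

For the metric $d_1$, the role of \eqref{E:bures} is played by the
formula announced in the Introduction. We prove it for an
arbitrary trace. The operator $R_s$ in the proof is the familiar
rank-one term which is split off when one forms a Schur
complement.

\begin{lemma}\label{L:max}
Let $A\in\D$ have trace $t>0$ and let $x$ be a unit vector. Then
\begin{equation}\label{E:max}
\la Ax,x\ra=\max_R\bigl(\la Rx,x\ra-\tfrac12\|R-A\|_1\bigr),
\end{equation}
where $R$ runs over the positive rank-one operators of trace $t$.
\end{lemma}

\begin{proof}
Put $a=\la Ax,x\ra$. For each such $R$, the operator $T=R-A$ has
trace zero, so its positive part $T_+=\frac12(|T|+T)$ satisfies
\[
\la Rx,x\ra-a=\la Tx,x\ra\leq \tr T_+=\tfrac12\|R-A\|_1 .
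\]
Thus no term on the right of \eqref{E:max} exceeds $a$, and it
remains to find one which is at least $a$. If $a=0$, then $R=tP_x$
will do, since $\|R-A\|_1\leq 2t$.

Let $a>0$. For $s\geq 0$ define
\[
A_s=A+sP_x, \qquad R_s=\frac{A_sx\otimes A_sx}{a+s}.
\]
The Cauchy--Schwarz inequality for the positive form
$\la A_s\,\cdot\,,\cdot\,\ra$ gives
\[
\la R_sy,y\ra=\frac{|\la A_sx,y\ra|^2}{\la A_sx,x\ra}
\leq \la A_sy,y\ra \qquad (y\in H),
\]
with equality for $y=x$. So $R_s\leq A_s$ and
$\la R_sx,x\ra=a+s$. In particular, $\tr R_0\leq t$ and
$\tr R_t\geq a+t>t$. Since $\tr R_s=\|Ax+sx\|^2/(a+s)$ is
continuous in $s$, there is an $s\in[0,t]$ with $\tr R_s=t$. For
this $s$, both $A_s-R_s$ and $A_s-A$ are positive operators of
trace $s$. Hence $\|R_s-A\|_1\leq 2s$, and
\[
\la R_sx,x\ra-\tfrac12\|R_s-A\|_1\geq (a+s)-s=a. \qedhere
\]
\end{proof}

We can now treat the two remaining cases.

\begin{proof}[Proof of Theorems~\ref{T:3} and~\ref{T:4}]
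In the case of $\D$ we again begin with $A=\phi(0)$. Choose $X,Y$
with $\phi(X)=0$ and $\phi(Y)=2A$, and put $Z=\phi(X+Y)$. The
distances from $Z$ to $A$, $0$, $2A$ equal the distances from
$X+Y$ to $0$, $X$, $Y$, respectively. Therefore
\[
2\tr(X+Y)=2\|Z-A\|_1\leq \|Z\|_1+\|Z-2A\|_1=\tr Y+\tr X.
\]
This forces $X=Y=0$, and so $\phi(0)=\phi(X)=0$.

In both cases we can now take $\psi$ from Lemma~\ref{L:rank}. Let
$B$ be a nonzero element of its domain. Then $B$ and $\psi(B)$
have the same trace. Every positive rank-one operator $R$ of that
trace is fixed by $\psi$, so $\|R-\psi(B)\|_1=\|R-B\|_1$. By
Lemma~\ref{L:max}, $\la\psi(B)x,x\ra=\la Bx,x\ra$ for every unit
vector $x$. Thus $\psi$ is the identity, and $\phi$ is given by
\eqref{E:form}.
\end{proof}

\end{document}
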